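\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{\bf On Ryser's conjecture for $t$-intersecting hypergraphs with $t\ge r/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kir\'aly and T\'othm\'er\'esz, and independently Bustamante and Stein, conjectured that every $r$-uniform $r$-partite $t$-intersecting hypergraph $\cH$ with $t<r$ satisfies $\tau(\cH)\le r-t$. Kir\'aly and T\'othm\'er\'esz proved this for $t>r/4$. Bishnoi, Das, Morris and Szab\'o proved it for $r\le \frac{36}{7}t-5$.

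We prove the conjecture for all but finitely many pairs $(r,t)$ with $t\ge r/6$. The proof regards a counterexample as an error-correcting code and bounds its size from both sides. A shorter argument, valid for every $t$, settles the range $r\le\min\{6t-5,\frac{28}{5}t-2\}$.

We also show that the stronger bound $\lfloor (r-t)/2\rfloor+1$, which is known to be exact for $r<3t$, fails whenever $r\ge 5t$.
\end{abstract}

\section{Introduction}

All hypergraphs in this paper are finite and have no repeated hyperedges. In an \emph{$r$-uniform $r$-partite} hypergraph the vertices are divided into $r$ \emph{classes}, indexed by $[r]=\{1,\dots,r\}$, and each hyperedge consists of one vertex from each class. A vertex set with at most one vertex in each class is \emph{multi-colored}. The hypergraph is \emph{$t$-intersecting} if $|e\cap f|\ge t$ for all hyperedges $e$ and $f$, and we always take $1\le t<r$. A \emph{cover} is a vertex set that meets all hyperedges. We write $\tau(\cH)$ for the least size of a cover of $\cH$, and $\nu(\cH)$ for the largest number of pairwise disjoint hyperedges.

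Ryser's conjecture \cite{H} asserts that $\tau(\cH)\le (r-1)\nu(\cH)$ for $r$-uniform $r$-partite hypergraphs. For $r=2$ this is K\H onig's theorem, and for $r=3$ it is a theorem of Aharoni \cite{A}. Gy\'arf\'as \cite{Gy} and Tuza \cite{T} settled the case $\nu=1$ for $r\le5$. Two recent preprints \cite{O1,O2} give counterexamples with $\nu=1$ for infinitely many large $r$.

In a $t$-intersecting hypergraph, any $r-t+1$ vertices of a hyperedge form a cover. Kir\'aly and T\'othm\'er\'esz \cite{KT} and Bustamante and Stein \cite{BS} conjectured that one vertex can be saved in the $r$-partite case. In view of \cite{O1,O2}, the problem is to find the pairs $(r,t)$ for which this is true. It was proved for $r\le 2t+2$ in \cite{BS} and for $r\le 4t-1$ in \cite{KT}. The widest range so far is due to Bishnoi, Das, Morris and Szab\'o \cite{BDMS}. It is $r\le(36t-17)/7$, with eight exceptional pairs. They also showed that the largest possible covering number is $\lfloor (r-t)/2\rfloor+1$ when $r\le 3t-1$, and conjectured that this formula holds for all $t\ge2$.

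Our main result (Theorem \ref{thm:main}) extends the bound $\tau\le r-t$ to $r\le 6t$ for all sufficiently large $t$. The ratio $6$ was singled out in \cite{KT}, because at $t=1$ it gives the first case of Ryser's conjecture for intersecting hypergraphs beyond Tuza's theorem. Theorem \ref{thm:all} gives a somewhat smaller range with no restriction on $t$. In Section \ref{sec:lower} we disprove the formula conjectured in \cite{BDMS} for every pair with $r\ge5t$.

The proofs in \cite{KT,BDMS} build a cover out of two or three hyperedges. We use such covers only to show that the hyperedges of a counterexample are far from each other. A counterexample also has at least $\binom rt$ hyperedges, and we show that these two facts are incompatible. The outline is that of the Elias bound in coding theory (see \cite[Chapter 17]{MS}): find a ball containing many codewords, then apply the Johnson bound. As the classes may be arbitrarily large, averaging over all centers does not find the ball. We find it by local improvements, modelled on Sch\"oning's algorithm for satisfiability \cite{S}.

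Vertex sets are identified with their indicator vectors, so that $\langle e,f\rangle=|e\cap f|$. All norms are Euclidean.

\section{The \texorpdfstring{$t$}{t}-intersecting case}

\begin{conj}[\cite{BS,KT}]\label{conj}
Every $r$-uniform $r$-partite $t$-intersecting hypergraph $\cH$ has a cover of size at most $r-t$.
\end{conj}

\begin{theorem}\label{thm:main}
There is a constant $t_0$ such that $\tau(\cH)\le r-t$ for every $r$-uniform $r$-partite $t$-intersecting hypergraph $\cH$ with $t\ge t_0$ and $t<r\le 6t$.
\end{theorem}

\begin{theorem}\label{thm:all}
If $t<r\le\min\{6t-5,\frac{28}{5}t-2\}$, then $\tau(\cH)\le r-t$ for every $r$-uniform $r$-partite $t$-intersecting hypergraph $\cH$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:all} contains the whole range $r\le (36t-17)/7$, including the pairs $(12,3)$, $(13,3)$, $(16,4)$, $(17,4)$, $(18,4)$, $(22,5)$, $(23,5)$ and $(28,6)$ left open in \cite{BDMS}. For $t\ge5$ it also gives the extension to $t\ge r/5$ anticipated in \cite{KT}.
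\end{remark}

By a \emph{counterexample} we mean an $r$-uniform $r$-partite $t$-intersecting hypergraph with $\tau>r-t$. In a counterexample,
\begin{equation}\label{eq:avoid}
\text{every set of at most $r-t$ vertices is disjoint from some hyperedge.}
\end{equation}
Fix a hyperedge $e=\{e_1,\dots,e_r\}$ of a counterexample, where $e_i$ lies in class $i$. For each $t$-subset $T$ of $[r]$, choose a hyperedge $f_T$ disjoint from $\{e_i:i\notin T\}$. Since $|f_T\cap e|\ge t$, we have
\[
f_T\cap e=\{e_i:i\in T\}.
\]
Thus $\cF=\{f_T: T\subseteq[r],\ |T|=t\}$ consists of $\binom rt$ distinct hyperedges.

The covers in the next two lemmas are special cases of those in \cite[Section 2.2]{BDMS}; see also \cite{KT}. We include the short proofs.

\begin{lemma}\label{lem:two}
Distinct hyperedges of a counterexample have at most $r-3t+1$ common vertices. In particular, $r\ge 4t-1$.
\end{lemma}

\begin{proof}
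Let $f\ne f'$ and suppose that $k=|f\cap f'|\ge r-3t+2$. If $k\ge r-t$, take a hyperedge avoiding $r-t$ common vertices of $f$ and $f'$. It agrees with both of them in the other $t$ classes, so $f=f'$, a contradiction.

If $k<r-t$, let $C$ consist of $f\cap f'$ and of the vertices of $f\cup f'$ in $\max\{0,r-k-2t+1\}$ further classes. Then $|C|=\max\{k,2r-4t+2-k\}\le r-t$. A hyperedge $g$ avoiding $C$ satisfies $|g\cap f|+|g\cap f'|\le 2t-1$, which is impossible.

The last assertion follows from $|e\cap f_T|=t$.
\end{proof}

\begin{lemma}\label{lem:three}
If $r\le 6t-5$ and $|T\cap T'|=t-1$, then $|(f_T\cap f_{T'})\setminus e|\le 2r-10t+2$.
\end{lemma}

\begin{proof}
The hyperedges $e,f_T,f_{T'}$ all agree in $t-1$ classes. Exactly two of them agree in $k=|(f_T\cap f_{T'})\setminus e|+2$ classes, and they are pairwise different in the other $m=r-t+1-k$ classes. Lemma \ref{lem:two} gives $k\le r-4t+4\le 2t-1$.

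Give each vertex a weight equal to the number of these three hyperedges that contain it. For a vertex set $C$, let $W(C)$ be the sum, over the classes, of the largest weight of a vertex outside $C$ (zero if there is none). Every hyperedge has weight at least $3t$, so $C$ is a cover if $W(C)\le 3t-1$.

Start with the $t-1$ vertices of weight $3$, for which $W=2k+m$. The $k$ classes contain $2k$ vertices of positive weight. If we add these one by one, heavier vertices first, each lowers $W$ by one. If $m\le 3t-1$, this produces a cover of size at most $\max\{t-1,r-3t+1+k\}\le r-t$, a contradiction.

Hence $m\ge 3t$. Add all the $2k$ vertices, and then the three vertices of weight $1$ in each of $m-3t+1$ further classes. We get a cover of size $3r-11t+5-k$. This number is at least $r-t+1$, so $k\le 2r-10t+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Consider a counterexample, and put $A=2r-10t+2$ and $m=r-t+1$. Lemma \ref{lem:three} shows that $A\ge0$. As $r\le 6t-5$, this forces $t\ge4$. For a $(t-1)$-subset $S$ of $[r]$ define the vector
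\[
p_S=\frac1m\sum_{i\notin S}\bigl(f_{S\cup\{i\}}\setminus e\bigr).
\]
It vanishes on the classes in $S$. By Lemma \ref{lem:three}, $\|p_S\|^2\le (r-t)/m+A\le A+1$.

Let $S$ and $S'$ be disjoint. The average of $|(S\cup\{i\})\cap(S'\cup\{i'\})|$ over $i\notin S$ and $i'\notin S'$ is at most $(2t-1)/m$. The $t$-intersecting property therefore gives
\[
\langle p_S,p_{S'}\rangle\ge t-\frac{2t-1}{m}.
\]
On the other hand, $\langle p_S,p_{S'}\rangle\le\frac12\sum_v\bigl(p_S(v)^2+p_{S'}(v)^2\bigr)$, where $v$ runs over the vertices in classes outside $S\cup S'$. Choose the disjoint pair $(S,S')$ uniformly at random. Given $S$, each class outside $S$ lies outside $S'$ with probability $(r-2t+2)/m$, and symmetrically. Hence
\[
\E\langle p_S,p_{S'}\rangle\le \frac{r-2t+2}{m}\,(A+1).
\]
Comparing the two bounds yields
\[
(r-2t+2)(2r-11t+3)\ge t^2-3t+1>0.
\]
Both factors on the left are therefore positive. Since $r\le\frac{28}{5}t-2$, their product is at most $\frac{18t}{5}\bigl(\frac t5-1\bigr)<t^2-3t+1$, a contradiction.
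\end{proof}

\section{The conjecture in the case \texorpdfstring{$t\ge r/6$}{t >= r/6}}

This section proves Theorem \ref{thm:main}. Suppose that there are counterexamples with $r\le 6t$ and arbitrarily large $t$. Put $n=r-t$. By Lemma \ref{lem:two}, $n$ is also arbitrarily large.

Deleting a class turns a counterexample for $(r,t)$ with $t\ge2$ into one for $(r-1,t-1)$, since a cover of the new hypergraph also covers the old one. So we may assume that $t=\lceil n/5\rceil$. We thus have a sequence of counterexamples with
\[
t\to\infty,\qquad 5t-4\le n\le 5t.
\]
Asymptotic notation refers to this sequence, and we pass to subsequences freely. By adding isolated vertices, we may assume that every class has at least eight vertices. We keep the notation $e$, $f_T$ and $\cF$. A \emph{word} is a multi-colored set of exactly $n$ vertices. By \eqref{eq:avoid}, every word is disjoint from some hyperedge.

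Lemmas \ref{lem:kneser} and \ref{lem:start} find a word that is fairly close to many members of $\cF$. Lemma \ref{lem:list} shows that no word is very close to many of them. Lemma \ref{lem:local} is the improvement step that links these two statements.

\subsection{Finding a starting word}

For a class $i$, let $\pi_i$ be the distribution of the vertex of $f_T$ in class $i$, where $T$ is a uniformly random $t$-subset of $[r]\setminus\{i\}$. Note that $\pi_i(e_i)=0$.

\begin{lemma}\label{lem:kneser}
We have $\frac1r\sum_{i=1}^r\|\pi_i\|^2\ge\frac{39}{160}-o(1)$.
\end{lemma}

\begin{proof}
Put $N=r-1$ and consider two graphs on the $t$-subsets of an $N$-set. In the Johnson graph two sets are adjacent if they share $t-1$ elements, and in the Kneser graph if they are disjoint. Let $P$ and $Q$ be their respective adjacency matrices, divided by their degrees. It is well known (see \cite[Chapter 6]{GM}) that the space has an orthogonal decomposition $E_0\oplus\dots\oplus E_t$, with $E_0$ the constant vectors, such that $P$ and $Q$ act on $E_j$ as the scalars
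\[
a_j=1-\frac{j(N+1-j)}{t(N-t)}\qquad\text{and}\qquad b_j=(-1)^j\prod_{l=0}^{j-1}\frac{t-l}{N-t-l}.
\]
Each factor of the product is at most $t/(N-t)=\frac15+o(1)$. For $1\le j\le\sqrt t$ we have $a_j=1-o(1)$ and $b_j\le\frac1{25}+o(1)$. For $j>\sqrt t$ we have $a_j\ge -1/(N-t)$ and $b_j=o(1)$. So $b_j\le a_j/25+o(1)$ uniformly in $j\ge1$. With $\Pi$ the projection onto $E_0$, this gives
\begin{equation}\label{eq:psd}
Q\preceq \tfrac{24}{25}\Pi+\tfrac1{25}P+o(1)I.
\end{equation}

Let $P_i$ (respectively $Q_i$) be the probability that $f_T$ and $f_{T'}$ agree in class $i$, where $TT'$ is a random edge of the Johnson (respectively Kneser) graph on $[r]\setminus\{i\}$. For each vertex $v$ of class $i$, apply \eqref{eq:psd} to the indicator vector of $\{T:v\in f_T\}$. Summing over $v$, we get
\begin{equation}\label{eq:coll}
Q_i\le\tfrac{24}{25}\|\pi_i\|^2+\tfrac1{25}P_i+o(1).
\end{equation}
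If $T$ and $T'$ are disjoint, then $f_T$ and $f_{T'}$ agree in at least $t$ classes, all among the $r-2t$ classes outside $T\cup T'$. Averaging gives $\frac1r\sum_i Q_i\ge \frac{t}{r-2t}\ge\frac14$. If $|T\cap T'|=t-1$, then by Lemma \ref{lem:two} they agree in at most $r-4t+2$ of the $r-t-1$ classes outside $T\cup T'$. So $\frac1r\sum_iP_i\le\frac25+o(1)$. The lemma follows from \eqref{eq:coll}, as $\frac{25}{24}\bigl(\frac14-\frac2{125}\bigr)=\frac{39}{160}$.
\end{proof}

In each class $i$, order the vertices other than $e_i$ by decreasing $\pi_i$-weight. Let $X$ consist of $e$ and the first seven vertices in each of these orders. Thus $X$ has eight vertices in each class.

\begin{lemma}\label{lem:start}
Along a subsequence, there are a constant $\mu\ge0$, a family $\cG\subseteq\cF$ and a word $w_0$ such that $|g\setminus X|=(\mu+o(1))t$ uniformly for $g\in\cG$, and
\begin{equation}\label{eq:start}
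\sum_{g\in\cG}\Bigl(\frac53\Bigr)^{|g\cap w_0|}\ge\binom rt\exp\bigl((\gamma-o(1))t\bigr),
\quad\text{where }\ \gamma=\min\Bigl\{0.652,\ 0.615+\frac{\mu}{14}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a class $i$. Let $x_1\ge x_2\ge\dots$ be the ordered weights and $\sigma_k=x_1+\dots+x_k$. Put
\[
\rho_i=\max\Bigl\{\frac3{20},\ \max_k\frac{\sigma_k}{k+1/3}\Bigr\}\in\Bigl[\frac3{20},\frac34\Bigr],
\qquad \lambda_i=1-\sigma_7.
\]
We have $\sum_{k>7}x_k^2\le x_7(1-\sigma_7)$ and $1\le(7+\frac13)\rho_i$. Summation by parts therefore gives
\[
\|\pi_i\|^2\le\sum_{k=1}^6(x_k-x_{k+1})\sigma_k+x_7\le\rho_i\Bigl(\sigma_7+\frac{x_1}3\Bigr).
\]
Since $x_1\le\frac43\rho_i$ and $\rho_i\ge\frac3{20}$, it follows that
\begin{equation}\label{eq:rho}
\|\pi_i\|^2\le\rho_i+\tfrac49\rho_i^2-\tfrac3{20}\lambda_i.
\end{equation}

Next we define a random vertex $v_i$ of class $i$. If $\rho_i=\frac3{20}$, let $v_i=e_i$. Otherwise take $k$ with $\rho_i=\sigma_k/(k+\frac13)$, and let $v_i$ be uniform among the first $k$ vertices. For $g\in\cF$ put $U_i(g)=\ln\bigl(1+\frac23\Prob(v_i\in g)\bigr)$. The average of $U_i$ over $\cF$ is $\frac tr\ln\frac53$ in the first case, and $\frac nr\sigma_k\ln\bigl(1+\frac2{3k}\bigr)$ in the second. As $\ln(1+z)\ge\frac{2z}{2+z}$ for $z\ge0$, it is at least $\frac59\rho_i-o(1)$ in both cases.

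Let $J$ be a set of $n$ classes with the largest values of $\rho_i$, and let $R$ be the average of $\rho_i$ over $J$. Choosing the $v_i$ independently gives a random word $w=\{v_i:i\in J\}$. With $U=\sum_{i\in J}U_i$ we have $\E\,(5/3)^{|g\cap w|}=\exp U(g)$ for each $g$. The average of $U$ over $\cF$ is at least $(\frac{25}9R-o(1))t$. The average of $|g\setminus X|$ is $n\lambda\le5\lambda t$, where $\lambda=\frac1r\sum_i\lambda_i$. By Jensen's inequality, for each $c\ge0$ there is a word $w_0$ with
\begin{equation}\label{eq:jensen}
\sum_{g\in\cF}\Bigl(\frac53\Bigr)^{|g\cap w_0|}\exp(-c|g\setminus X|)\ge\binom rt\exp\Bigl(\bigl(\tfrac{25}9R-5c\lambda-o(1)\bigr)t\Bigr).
\end{equation}

\medskip
\textbf{Case 1:} $R>0.235$.

Take $c=0$. Then $\frac{25}9R-5c\lambda>0.652$.

\medskip
\textbf{Case 2:} $R\le0.235$.

Let $z=\min_{i\in J}\rho_i$, so that $\frac3{20}\le z\le R$. For $i\in J$ we have $\rho_i^2\le(z+\frac34)\rho_i-\frac34z$, and for $i\notin J$ we have $\rho_i\le z$. Hence
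\[
\frac1r\sum_{i=1}^r\Bigl(\rho_i+\frac49\rho_i^2\Bigr)\le\frac{10}9R+\frac{10}{27}zR-\frac z9+\frac2{27}z^2+o(1).
\]
The polynomial on the right is convex in $z$. At $z=\frac3{20}$ it equals $\frac76R-0.015$. At $z=R$ it equals this number plus $\frac49(R-0.15)(R-0.225)$, and the added term is less than $0.0004$. So the polynomial is at most $\frac76R-0.0146$. Now \eqref{eq:rho} and Lemma \ref{lem:kneser} give
\[
\tfrac76R-\tfrac3{20}\lambda\ge0.25835-o(1).
\]
Take $c=\frac1{14}$. Multiplying by $\frac{50}{21}$, we obtain $\frac{25}9R-5c\lambda\ge0.615-o(1)$.

\medskip
In both cases, split the sum in \eqref{eq:jensen} according to the value of $|g\setminus X|$. There are at most $r+1$ parts, and we let $\cG$ be the one that contributes most. Along a subsequence, the common value of $|g\setminus X|/t$ on $\cG$ tends to a limit $\mu$, and \eqref{eq:start} follows.
\end{proof}

\subsection{Hyperedges close to a word}

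Define the constants
\[
\delta=\max\{0,\tfrac23-\mu\},\qquad L=3.652-0.089\,\delta^2\in[3.612,\,3.652].
\]
By concavity of the square root,
\[
\sqrt{\frac{40}3-\frac{15}{23}\delta^2}\le\sqrt{\frac{40}3}-\frac{15\,\delta^2}{46\sqrt{40/3}}<L,
\]
and consequently
\begin{equation}\label{eq:L}
\frac{L^2}5+\frac13+\frac{3\delta^2}{23}>3.
\end{equation}
The next lemma is a Johnson-type bound, sharpened by means of \eqref{eq:avoid} and the set $X$.

\begin{lemma}\label{lem:list}
There is a constant $K$ such that, for large $t$ and every word $w$, fewer than $K$ members $g$ of $\cG$ satisfy $|g\cap w|\ge Lt$.
\end{lemma}

\begin{proof}
Fix $K$, and suppose that for arbitrarily large $t$ some word $w$ has $K$ such members $g_1,\dots,g_K$. Choose hyperedges $h_1,\dots,h_K$ in turn. To get $h_j$, remove $j-1$ vertices from $w$, add one vertex from each of $h_1,\dots,h_{j-1}$, and apply \eqref{eq:avoid}. The $h_j$ are distinct, and $|h_j\cap w|<K$.

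Put $p=\frac1K\sum_jg_j$ and $q=\frac1K\sum_jh_j$. By Lemma \ref{lem:two},
\begin{equation}\label{eq:norms}
\|p\|^2,\ \|q\|^2\le (3+6/K)t+1.
\end{equation}
Let $x$ be obtained from $p$ by setting the coordinates in $w$ to zero. By the Cauchy--Schwarz inequality, $\|p\|^2\ge L^2t/5+\|x\|^2$.

Let $u$ be the set of the $8t$ vertices of $X$ in the $t$ classes missed by $w$. Then
\[
\langle x,q\rangle\ge t-K,\qquad\langle x,u\rangle\ge(1-\mu-o(1))t,\qquad\langle q,u\rangle\le t,\qquad\|u\|^2=8t.
\]
Put $b=3\delta/23$ and $a=(1-b)/3$, so that $0\le a,b\le 1$. We obtain
\begin{align*}
\|x\|^2&\ge2\langle x,aq+bu\rangle-\|aq+bu\|^2\\
&\ge\bigl(2a+2b(1-\mu)-3a^2-2ab-8b^2-6/K-o(1)\bigr)t\\
&=\Bigl(\frac13+\frac{3\delta^2}{23}-\frac6K-o(1)\Bigr)t.
\end{align*}
With \eqref{eq:norms}, this shows that the left side of \eqref{eq:L} is at most $3+12/K$. That is false when $K$ is large enough.
\end{proof}

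\subsection{Improving the word}

For $\beta\ge0$, let $\theta=\theta(\beta)\in[\frac16,1)$ be the unique solution of
\begin{equation}\label{eq:theta}
\exp\beta=1+\frac5{1-\theta}-\frac1\theta,
\end{equation}
and put
\[
\psi(\beta)=6-\frac1\theta-\ln\theta-5\ln(1-\theta).
\]
The derivative of the last expression with respect to $\theta$ is $1-\theta$ times that of the right side of \eqref{eq:theta}. Hence
\[
\psi'(\beta)=(1-\theta)\exp\beta=7-\theta-\frac1\theta .
\]
So $\psi'$ is positive and strictly increasing, with limit $5$. Also $\psi(0)=6\ln6-5\ln5$, which gives $\ln\binom rt=(\psi(0)+o(1))t$.

\begin{lemma}\label{lem:local}
Let $\beta>0$ and $0\le s<5$ be constants. Suppose that for each hypergraph in the sequence we have a number $y=\exp\beta+o(1)$, a word $w$ and a random hyperedge $g$ such that
\begin{enumerate}
\item[(a)] $\Prob(|g\cap w|>st)=o(1)$;
\item[(b)] $\E\,y^{|g\cap w'|-|g\cap w|}\le1+o(1)$, uniformly over the words $w'$ with $|w'\setminus w|=1$.
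\end{enumerate}
Then $s\ge\psi'(\beta)$.
\end{lemma}

\begin{proof}
Write $p(v)=\Prob(v\in g)$, and take a hyperedge $f$ disjoint from $w$. Then $\sum_{v\in f}p(v)=\E|f\cap g|\ge t$.

Suppose that $v\in f$ lies in the class of some $u\in w$. Then $g$ contains at most one of $u$ and $v$. Replacing $u$ by $v$ in $w$, we get from (b) that
\[
1+(y-1)p(v)-(1-1/y)p(u)\le1+o(1).
\]
Thus $p(v)\le p(u)/y+o(1)$. By (a), the sum of $p(v)$ over these $n$ vertices of $f$ is at most $(s/y+o(1))t$.

Now let $v$ be one of the other $t$ vertices of $f$. Replacing any vertex of $w$ by $v$ gives a word. The average of (b) over these $n$ words reads
\[
\E\Bigl[\Bigl(1-\Bigl(1-\frac1y\Bigr)\frac{|g\cap w|}n\Bigr)\bigl(1+(y-1)\mathbf 1_{v\in g}\bigr)\Bigr]\le1+o(1).
\]
Both factors are positive and bounded, so (a) gives
\[
\Bigl(1-\Bigl(1-\frac1y\Bigr)\frac s5\Bigr)\bigl(1+(y-1)p(v)\bigr)\le1+o(1).
\]
Thus $p(v)\le s/(5y-(y-1)s)+o(1)$.

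Sum over $v\in f$ and pass to the limit, in which $y=\exp\beta$. We get
\[
\frac sy+\frac s{5y-(y-1)s}\ge1.
\]
The left side is strictly increasing in $s\in[0,5]$. At $s=\psi'(\beta)=(1-\theta)y$ its two terms are $1-\theta$ and $\theta$, by \eqref{eq:theta}. Hence $s\ge\psi'(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\beta_0=\ln\frac53$. For $\frac56\le\ell<5$ let
\[
D(\ell)=\max_{\beta\ge0}\bigl(\ell\beta-\psi(\beta)\bigr).
\]
This function is convex, and the maximum is attained where $\psi'(\beta)=\ell$. We need the following rounded values. In the last three rows $\theta$ is found by solving a quadratic equation.
\[
\begin{array}{l|ccc}
 &\theta&\beta&\psi(\beta)\\ \hline
\beta=0&1/6&0&2.70337\\
\beta=\beta_0&0.183300&0.510826&3.25352\\
\psi'(\beta)=3.612&0.326654&1.679757&6.03499\\
\psi'(\beta)=3.652&0.331511&1.698011&6.10128
\end{array}
\]
They show that $\psi(\beta_0)-\psi(0)<0.5502$, $D(3.612)<0.0328$ and $D(3.652)<0.1$. By convexity, $D(L)\le0.1-1.68(3.652-L)\le0.1-0.149\,\delta^2$. Therefore
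\[
\psi(\beta_0)-\psi(0)+D(L)<0.6502-0.149\,\delta^2<\gamma.
\]
The last inequality holds because $0.652>0.6502$ and, as $\mu\ge\frac23-\delta$,
\[
0.615+\frac\mu{14}+0.149\,\delta^2\ge0.615+\frac1{21}-\frac1{4\cdot0.149\cdot14^2}>0.654.
\]
We may thus fix $\varepsilon\in(0,1)$ with
\begin{equation}\label{eq:gap}
\psi(0)+\gamma>\psi(\beta_0)+D(L)+2\varepsilon.
\end{equation}

Put $\eta=\varepsilon/5$, and note that $\eta<\beta_0$. For a word $w$ and $\beta\ge\beta_0$ define
\begin{align*}
Z(w,\beta)&=\sum_{g\in\cG}\exp\bigl(\beta\min\{|g\cap w|,\,Lt+1\}\bigr),\\
F(w,\beta)&=\ln Z(w,\beta)-t\,\psi(\beta-\eta).
\end{align*}
By Lemma \ref{lem:list}, $Z(w_0,\beta_0)$ differs from the sum in \eqref{eq:start} by at most $K(5/3)^{5t}$. This is negligible, since $5\ln\frac53<\psi(0)$. As $\psi$ is increasing, \eqref{eq:start} and \eqref{eq:gap} give, for large $t$,
\begin{equation}\label{eq:F}
F(w_0,\beta_0)\ge(D(L)+2\varepsilon)t.
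\end{equation}
On the other hand, $F(w,\beta)\le\ln\binom rt+\beta(Lt+1)-t\psi(\beta-\eta)$, and $\psi'$ tends to $5>L$. So $F$ attains its maximum at a pair $(w,\beta)$ with $\beta$ bounded independently of $t$. Fix such a pair. Along a subsequence, $\beta$ tends to a limit $\beta_*\ge\beta_0$. By \eqref{eq:F} and the definition of $D$,
\[
\ln Z(w,\beta)\ge\bigl(\psi(\beta-\eta)+D(L)+2\varepsilon\bigr)t\ge\bigl(L(\beta-\eta)+2\varepsilon\bigr)t\ge(L\beta+\varepsilon)t.
\]
By Lemma \ref{lem:list}, the members of $\cG$ with $|g\cap w|\ge Lt$ contribute at most $K\exp(\beta(Lt+1))=o(Z(w,\beta))$ to $Z(w,\beta)$. Put $y=\exp\beta$, and choose $g$ at random among the other members of $\cG$, with probability proportional to $y^{|g\cap w|}$. The normalizing sum is $(1-o(1))Z(w,\beta)$. We check the hypotheses of Lemma \ref{lem:local}, with $\beta_*$ in the role of $\beta$.

If $w'$ is a word with $|w'\setminus w|=1$, then $|g\cap w'|<Lt+1$ for every possible $g$. The maximality of $F(w,\beta)$ gives
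\[
\E\,y^{|g\cap w'|-|g\cap w|}\le(1+o(1))\frac{Z(w',\beta)}{Z(w,\beta)}\le1+o(1),
\]
which is (b). Maximality and the convexity of $\psi$ also give
\begin{align*}
\E\exp\Bigl(\frac\eta2|g\cap w|\Bigr)&\le(1+o(1))\frac{Z(w,\beta+\eta/2)}{Z(w,\beta)}\\
&\le(1+o(1))\exp\bigl(t\psi(\beta-\eta/2)-t\psi(\beta-\eta)\bigr)\\
&\le\exp\Bigl(\frac\eta2\bigl(\psi'(\beta_*-\eta/2)+o(1)\bigr)t\Bigr).
\end{align*}
Since $\psi'$ is strictly increasing, Markov's inequality shows that (a) holds with $s=\psi'(\beta_*-\eta/4)$. But this $s$ is smaller than $\psi'(\beta_*)$, contrary to Lemma \ref{lem:local}.
\end{proof}

\begin{remark}
We have not computed a value for $t_0$, and the argument says nothing about the pair $(r,t)=(6,1)$. Nor does it determine the best constant that can replace $6$ in Theorem \ref{thm:main}. The margin in \eqref{eq:gap} is small, so a substantially larger constant would need a further idea.
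\end{remark}

\section{Hypergraphs with large covering number}\label{sec:lower}

The lower bound $\lfloor(r-t)/2\rfloor+1$ of \cite{BDMS} comes from hyperedges that all lie close to one fixed $r$-set. Two disjoint centers do better once $r\ge5t$. In particular, the conclusion of Theorems \ref{thm:main} and \ref{thm:all} cannot be strengthened to the formula conjectured in \cite{BDMS}.

\begin{theorem}\label{thm:lower}
Let $r\ge5t$, and put $b=\lfloor(r-t)/2\rfloor$ and $a=\lfloor(b-2t)/3\rfloor$. There is an $r$-uniform $r$-partite $t$-intersecting hypergraph $\cH$ with
\[
\tau(\cH)\ge a+b+2\ge\max\Bigl\{\Bigl\lfloor\frac{r-t}2\Bigr\rfloor+2,\ \frac{2r-4t}3\Bigr\}.
\]
\end{theorem}

\begin{proof}
We have $a\ge0$ and $b\ge3a+2t$. The second inequality of the theorem follows from $a\ge0$, $3a\ge b-2t-2$ and $2b\ge r-t-1$.

Take $r$ classes of $r$ vertices each, and two disjoint multi-colored sets $x=\{x_1,\dots,x_r\}$ and $y=\{y_1,\dots,y_r\}$, with $x_i$ and $y_i$ in class $i$. The hyperedges of $\cH$ are the multi-colored $r$-sets $g$ of the following two types:
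\begin{enumerate}
\item[(i)] $|g\cap x|\ge r-a$;
\item[(ii)] $|g\cap x|\ge t+a$ and $|g\cap y|\ge r-b$.
\end{enumerate}
Two hyperedges of the same type share at least $r-2b\ge t$ vertices. Hyperedges of different types share at least $t$ vertices of $x$. So $\cH$ is $t$-intersecting.

Let $C$ be a set of at most $a+b+1$ vertices. As $a+b+1<r$, every class has a vertex outside $C$. Put $I=\{i:x_i\in C\}$ and $J=\{i:y_i\in C\}$. If $|I|\le a$, then a hyperedge of type (i) avoids $C$. Otherwise $|J|\le b$. Moreover,
\[
|I|\le a+b+1\le2b-a\le r-t-a,\qquad |I\cap J|\le\Bigl\lfloor\frac{a+b+1}2\Bigr\rfloor\le b-a-t.
\]
Thus $[r]\setminus I$ has at least $t+a$ elements, $[r]\setminus J$ has at least $r-b$, and their union has at least $(t+a)+(r-b)$. By Hall's theorem they contain disjoint subsets of sizes $t+a$ and $r-b$, respectively. Choose $x_i$ on the first subset, $y_i$ on the second, and any vertex outside $C$ in each remaining class. This is a hyperedge of type (ii) avoiding $C$, so $C$ is not a cover.
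\end{proof}

\end{document}
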